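\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cell}{\mathrm{cell}}

\begin{document}
\title{\bf\Large Exact Constants in the $\Gamma$-Limit of\\
Weak-Type Nonlocal Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
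Let $N\ge1$, $p\in[1,\infty)$, and $\gamma\in(0,\infty)$. The weak-type nonlocal
functionals of Brezis, Seeger, Van Schaftingen, and Yung are known to
$\Gamma$-converge to $C^{\cell}_{N,p,\gamma}$ times the Sobolev energy or the
total variation, with an implicitly defined constant. In this article, we compute
this constant in high dimensions. Writing
$K_{N,p}:=\int_{\Sp^{N-1}}|\omega_N|^p\,d\mathcal H^{N-1}$, we prove that
$$C^{\cell}_{N,1,\gamma}=\frac{K_{N,1}}{\gamma+1}
\quad\text{for all }N\ge6\text{ and }\gamma\in(0,\infty).$$
For $p\in(1,2]$ and $N\ge9$, we show that $C^{\cell}_{N,p,\gamma}$ equals the
pointwise constant $K_{N,p}/\gamma$ if and only if $\gamma\ge2p/(p-1)$. For
$p\ge2$, equality holds once $N$ and $\gamma$ exceed an absolute constant. For
$p>1$ and $N\le2$, it never holds. In particular, in Brezis's case $\gamma=N$
with $N$ large and $p>1$, the $\Gamma$-limit and the pointwise limit agree
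exactly when $p\ge N/(N-2)$.

\smallskip
{\it 2020 Mathematics Subject Classification.} Primary 49J45; Secondary 46E35,
26B30, 42A82, 33C10.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $p\in[1,\infty)$, and $\gamma\in(0,\infty)$. Given an open set
$\Omega\subset\R^N$, a number $\lambda\in(0,\infty)$, and a measurable
$u:\Omega\to\R$, put
$$
G_{\lambda,p,\gamma}(u;\Omega):=\lambda\iint_{\Omega\times\Omega}
\mathbf 1_{\{|u(x)-u(y)|^p\ge\lambda|x-y|^{p+\gamma}\}}|x-y|^{\gamma-N}\,dx\,dy
$$
and
$$K_{N,p}:=\int_{\Sp^{N-1}}|\omega_N|^p\,d\mathcal H^{N-1}(\omega).$$
These functionals are nonconvex relatives of the energies of Bourgain, Brezis,
and Mironescu \cite{bbm01}. They were introduced by Brezis, Van Schaftingen, and
Yung \cite{bvy21} for $\gamma=N$, and by these authors and Seeger \cite{bsvy24}
in general. For $u\in W^{1,p}(\R^N)$, they converge as $\lambda\to\infty$ to
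$\frac{K_{N,p}}{\gamma}\int|\nabla u|^p\,dx$. When $p=1$, jumps are cheaper:
Picenni \cite{pic24} and Lahti \cite{la25} showed that the pointwise lower limit
charges the singular part of $Du$ at least $K_{N,1}/(\gamma+1)$, with equality
for jumps. Lahti and Li \cite{ll26} found the same constants in the
$\Gamma$-limit for area-strict convergence.

The $\Gamma$-limit in the strong topology was asked for in
\cite[Section~7C]{bsvy24} and, for $\gamma=N$, by Brezis
\cite[Open Problem~9.3]{b23}. Let $Q_0:=(-\frac12,\frac12)^N$, $\ell(x):=x_N$, and
\begin{equation}\label{eq:cell}
C^{\cell}_{N,p,\gamma}:=\inf\Big\{\liminf_{j\to\infty}
G_{\lambda_j,p,\gamma}(u_j;Q_0):\ \lambda_j\to\infty,\
u_j\to\ell\text{ in }L^p(Q_0)\Big\}.
\end{equation}
Lin, Yang, Yang, Yuan, and Zhang \cite[Theorem~1.1]{lyyyz1} proved that, on a
bounded Lipschitz domain or interval $\Omega$, the family
$G_{\lambda,p,\gamma}(\cdot;\Omega)$ $\Gamma$-converges in $L^p(\Omega)$ to
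\begin{equation}\label{eq:limit}
\begin{cases}
C^{\cell}_{N,p,\gamma}\int_\Omega|\nabla u|^p\,dx,&p>1\text{ and }u\in W^{1,p}(\Omega),\\
C^{\cell}_{N,1,\gamma}|Du|(\Omega),&p=1\text{ and }u\in BV(\Omega),\\
\infty,&\text{otherwise}.
\end{cases}
\end{equation}
In \cite{lyyyz2} they extended this to $\R^N$ and to negative $\gamma$; see also
\cite{dyyz,pic26} for lower bounds and Poincar\'e inequalities. To our knowledge,
the best available information on the constant for $\gamma>0$ is due to Gobbino
and Picenni \cite{gp25}:
\begin{equation}\label{eq:known}
\frac{\log2}{2^{\gamma+1}-1}K_{N,p}\le C^{\cell}_{N,p,\gamma}\le
\begin{cases}K_{N,p}/\gamma,&p>1,\\ K_{N,1}/(\gamma+1),&p=1.\end{cases}
\end{equation}
They asked whether the upper bound is attained, and Picenni
\cite[Section~1.1]{pic26} records that this is still unknown. For the related
exponent $\gamma=-p$, Nguyen \cite{n11} proved that the $\Gamma$-limit is always
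smaller than the pointwise limit, and Antonucci et al.\ \cite{agmp20} computed it.

We show that for $\gamma>0$ both behaviors occur. Our first result makes
\eqref{eq:limit} explicit. Here and below, $p':=p/(p-1)$.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[{\rm(i)}]
\item If $N\ge6$, then $C^{\cell}_{N,1,\gamma}=K_{N,1}/(\gamma+1)$ for every
$\gamma\in(0,\infty)$.
\item If $p\in(1,2]$, $N\ge3p+3$, and $\gamma\ge2p'$, then
$C^{\cell}_{N,p,\gamma}=K_{N,p}/\gamma$.
\item There is an absolute constant $N_0\ge9$ such that
$C^{\cell}_{N,p,\gamma}=K_{N,p}/\gamma$ whenever $p\in[2,\infty)$, $N\ge N_0$,
and $\gamma\ge N_0$.
\end{enumerate}
\end{theorem}

The second result shows that the threshold $2p'$ is sharp and that some
restriction on the dimension is necessary.

\begin{theorem}\label{thm:gap}
The following statements hold.
\begin{enumerate}[{\rm(i)}]
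\item Let $p\in(1,\infty)$. If $\gamma<2p'$ or $N\le2$, then
$C^{\cell}_{N,p,\gamma}<K_{N,p}/\gamma$.
\item If $\gamma\in[\frac32,2]$, then $C^{\cell}_{1,1,\gamma}<K_{1,1}/(\gamma+1)$.
\end{enumerate}
\end{theorem}

For $N\ge3$, the inequality $N\ge2p'$ means $p\ge N/(N-2)$. The two theorems
therefore give the following answer in Brezis's case.

\begin{corollary}
If $N\ge6$, then $C^{\cell}_{N,1,N}=K_{N,1}/(N+1)$. If $N\ge N_0$ and
$p\in(1,\infty)$, then
$$C^{\cell}_{N,p,N}=\frac{K_{N,p}}N\quad\Longleftrightarrow\quad p\ge\frac N{N-2}.$$
For $p\in(1,2]$, this equivalence holds for all $N\ge9$.
\end{corollary}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item For $\kappa>1$, the functional defined with a strict inequality lies
between $\kappa^{-1}G_{\kappa\lambda,p,\gamma}$ and $G_{\lambda,p,\gamma}$. It
thus has the same cell constant, and our results also apply to the whole-space
$\Gamma$-limit in \cite{lyyyz2}.
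\item We do not determine the constant for all parameters. Its value is unknown
in the cases of Theorem~\ref{thm:gap}, and we make no claim outside the ranges
of the two theorems. In particular, the cases $p=1$, $2\le N\le5$ and $p>2$,
$2p'\le\gamma<N_0$ remain open. We have not estimated $N_0$.
\end{enumerate}
\end{remark}

All proofs start from a periodic version of \eqref{eq:cell}. For the
\emph{upper bounds}, we test it with a staircase, a sawtooth, and small fast
oscillations. For the \emph{lower bounds}, Theorem~\ref{thm:gap} shows that
reduction to lines, as in \cite{agmp20,gp25}, cannot suffice in general. When
$p\le2$, we replace the spheres in polar coordinates by a superposition of
segments having the same vertical marginal. The difference of the two energies
is a quadratic form in the functions $e^{i\tau u}$, and we prove that its Fourier
multiplier is nonnegative. On a segment, convexity or subadditivity then gives
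the sharp bound. When $p\ge2$, we work between two horizontal hyperplanes and
show that the energy is a small perturbation of a convex one.

Discarding a positive definite kernel which vanishes on the extremizer is the
idea behind the linear programming bounds of Delsarte and of Cohn and Elkies
\cite{ce03}. Our positivity proof combines a theorem of Makai \cite{m52} with a
criterion for ratios of Gamma functions of the type in \cite{kp16}; the relation
between these two subjects is studied in \cite{ksw}. The truncated differences
used for $p=1$ also appear, in a dyadic argument, in \cite{dyyz}.

Section~\ref{sec:pre} contains the periodic cell formula. In
Section~\ref{sec:upper}, we prove the upper bounds, including
Theorem~\ref{thm:gap}. Section~\ref{sec:lower} is devoted to the lower bounds:
Subsections~\ref{sub:bessel}--\ref{sub:small} treat $p\le2$, and
Subsections~\ref{sub:planes} and~\ref{sub:large} treat $p\ge2$.

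We finish with some notation. We write $z=(z',z_N)\in\R^{N-1}\times\R$,
$D_zu(x):=u(x+z)-u(x)$, $t_+:=\max\{t,0\}$, and
$$\alpha:=1+\frac\gamma p,\qquad a:=\frac1\alpha,\qquad b:=1-a.$$
The uniform probability measure on $\Sp^{N-1}$ is $\sigma$, and $|\Sp^{N-1}|$ is
the surface area. The Fourier transform of a measure $\nu$ is
$\widehat\nu(\xi):=\int e^{i\xi\cdot z}\,d\nu(z)$. Thus
$\widehat\sigma(\xi)=j_N(|\xi|)$, where
$j_N(t):=\Gamma(\frac N2)(2/t)^{N/2-1}J_{N/2-1}(t)$ and $J_\nu$ is the Bessel
function. Finally, $(c)_k:=c(c+1)\cdots(c+k-1)$.

\section{Preliminary}\label{sec:pre}

In this section, we express the cell constant through periodic perturbations
of $\ell$.

\begin{definition}
Let $\cP$ be the set of functions $u=\ell+\phi$ with $\phi$ bounded, Borel, and
$L\mathbb Z^N$-periodic for some $L>0$. For such $u$, the symbols $\Ex$ and $\Pb$
denote the mean and the normalized Lebesgue measure in $x\in[0,L)^N$. Define
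$$\cE(u):=\int_{\R^N}\Pb\big(|D_zu|\ge|z|^\alpha\big)\,|z|^{\gamma-N}\,dz.$$
\end{definition}

Note that $\Ex D_zu=z_N$, that the integrand is even in $z$, and that it vanishes
for large $|z|$. Polar coordinates give $\cE(\ell)=K_{N,p}/\gamma$. We use the
following result from \cite[Proposition~3.3]{lyyyz1}.

\begin{lemma}\label{lem:cited}
There exist $\Lambda_j\to\infty$, $\rho_j\to0^+$, and $V_j\in L^\infty(Q_0)$ such
that $G_{\Lambda_j,p,\gamma}(V_j;Q_0)\to C^{\cell}_{N,p,\gamma}$, $V_j=\ell$ on
$\{x\in Q_0:\operatorname{dist}(x,\partial Q_0)<\rho_j\}$,
$$\Lambda_j\rho_j^\gamma\to\infty,\quad\text{and}\quad
\frac{\|V_j-\ell\|_{L^\infty(Q_0)}^p}{\Lambda_j\rho_j^{p+\gamma}}\to0.$$
\end{lemma}

\begin{proposition}\label{prop:per}
One has $C^{\cell}_{N,p,\gamma}=\inf_{u\in\cP}\cE(u)$.
\end{proposition}

\begin{proof}
For $u\in\cP$ and $\lambda>0$, let $\varepsilon:=\lambda^{-1/\gamma}$ and
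$u_\lambda(x):=\varepsilon u(x/\varepsilon)$. Then $u_\lambda\to\ell$ uniformly and
$G_{\lambda,p,\gamma}(u_\lambda;Q_0)\le\int_{Q_0}e(x/\varepsilon)\,dx$, where
$$e(x):=\int_{\R^N}\mathbf 1_{\{|D_zu(x)|\ge|z|^\alpha\}}|z|^{\gamma-N}\,dz$$
is bounded and periodic with mean $\cE(u)$. Hence
$C^{\cell}_{N,p,\gamma}\le\cE(u)$.

Conversely, extend $V_j-\ell$ to a $\mathbb Z^N$-periodic function $\phi_j$. Put
$U_j:=\ell+\phi_j$ and $u_j(x):=\Lambda_j^{1/\gamma}U_j(\Lambda_j^{-1/\gamma}x)$.
Then $u_j\in\cP$ and
$$\cE(u_j)=\Lambda_j\int_{Q_0}\int_{\R^N}
\mathbf 1_{\{|U_j(x)-U_j(y)|^p\ge\Lambda_j|x-y|^{p+\gamma}\}}
|x-y|^{\gamma-N}\,dy\,dx.$$
Since $|U_j(x)-U_j(y)|\le|x-y|+2\|\phi_j\|_\infty$, Lemma~\ref{lem:cited} shows
that pairs with $|x-y|\ge\rho_j$ do not contribute for large $j$. For almost all
pairs with $x\in Q_0$, $y\notin Q_0$, and $|x-y|<\rho_j$, we have
$\phi_j(x)=\phi_j(y)=0$ and $\operatorname{dist}(x,\partial Q_0)<\rho_j$. These
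pairs contribute $O(\rho_j)$. Thus
$\cE(u_j)\le G_{\Lambda_j,p,\gamma}(V_j;Q_0)+o(1)$, which finishes the proof.
\end{proof}

For $u=\ell+\phi\in\cP$ and $\tau\in\R$, expand
$e^{i\tau\phi(x)}=\sum_{k\in\mathbb Z^N}c_k(\tau)e^{2\pi ik\cdot x/L}$ and set
$\mu_\tau:=\sum_k|c_k(\tau)|^2\delta_{2\pi k/L}$. By Parseval's identity,
$\mu_\tau$ is a probability measure and
\begin{equation}\label{eq:spec}
\Ex e^{i\tau D_z\phi}=\int e^{i\xi\cdot z}\,d\mu_\tau(\xi),\qquad
\mu_\tau(\R^N\setminus\{0\})\le\Ex|e^{i\tau\phi}-1|^2\le\tau^2\|\phi\|_\infty^2.
\end{equation}

\section{The Upper Bounds}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:gap}. We also reprove the upper
bounds in \eqref{eq:known}.

\subsection{The Staircase and the Sawtooth}

\begin{lemma}\label{lem:upper}
One has $C^{\cell}_{N,p,\gamma}\le K_{N,p}/\gamma$ and
$C^{\cell}_{N,1,\gamma}\le K_{N,1}/(\gamma+1)$.
\end{lemma}

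\begin{proof}
For the first bound, take $u=\ell$ in Proposition~\ref{prop:per}. For the second,
let $p=1$ and $u(x):=L\lfloor x_N/L\rfloor$ with $L^\gamma>2$. If $|D_zu|=kL$
with $k\ge2$, then $|z|^\alpha\ge(k-1)L^\alpha>kL$. So only single jumps count,
and
$$\cE(u)=\int_{|z|\le L^a}\frac{|z_N|}L|z|^{\gamma-N}\,dz
=\frac{K_{N,1}}{\gamma+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Here $\alpha=\gamma+1\le3$. Take $u(x):=\alpha x-\gamma\lfloor x\rfloor$, which
belongs to $\cP$. For $r>0$, we have $D_ru(x)=\alpha r-\gamma k$, where $k$ is the
number of integers in $(x,x+r]$.

If $k=0$, then $r<1$ and $D_ru\ge r^\alpha$. If $k\ge1$, then
$D_ru\le\alpha r-\gamma<r^\alpha$ for $r\ne1$, so only negative increments can
count. For $k=1$, they count exactly when $r\le r_1$, where $r_1\in(0,1)$ solves
$r_1^\alpha+\alpha r_1=\gamma$. For $k\ge2$, we have $r>k-1$ and
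$-D_ru<\alpha-k\le1<r^\alpha$. Therefore
$$\cE(u)=2\int_0^1(1-r)r^{\gamma-1}\,dr+2\int_0^{r_1}r^\gamma\,dr
=\frac{K_{1,1}}{\gamma+1}\Big(\frac1\gamma+r_1^\alpha\Big).$$
The number $Y:=r_1^\alpha$ satisfies $Y=(1-\frac{1+Y}\alpha)^\alpha\le e^{-1-Y}$,
and hence $Y<\frac13$. Since $\frac1\gamma\le\frac23$, the claim follows from
Proposition~\ref{prop:per}.
\end{proof}

\subsection{Fast Oscillations}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
Fix $k\ge1$ and let $f(t):=\sqrt2\cos(kt)$ and
$u_\varepsilon(x):=x_N+\varepsilon f(x_N)$. The function
$g(x,s):=[f(x_N+s)-f(x_N)]/s$ is smooth with bounded derivatives, and
$$\Ex g=0,\qquad V(s):=\Ex g^2=\frac{2(1-\cos ks)}{s^2}.$$
For $\omega\in\Sp^{N-1}$ with $\omega_N>0$, write $r=\omega_N^{p/\gamma}R$ and
$s:=\omega_N^{1/b}$. For small $\varepsilon$, the condition
$|D_{r\omega}u_\varepsilon|\ge r^\alpha$ reads
$R^{\gamma/p}\le1+\varepsilon g(x,sR)$. By the implicit function theorem, it is
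equivalent to $R\le R_\varepsilon(x,s)$, where
$R_\varepsilon=1+\varepsilon\frac abg+O(\varepsilon^2)$ uniformly in $(x,s)$.
Consequently,
$$R_\varepsilon^\gamma=[1+\varepsilon g(x,sR_\varepsilon)]^p
=1+p\varepsilon g+\frac{p\varepsilon^2}2
\Big[(p-1)g^2+\frac{2a}bs\,g\,\partial_sg\Big]+O(\varepsilon^3).$$
Since $\cE(u_\varepsilon)=\frac2\gamma\int_{\{\omega_N>0\}}\omega_N^p\,
\Ex R_\varepsilon^\gamma\,d\mathcal H^{N-1}$, we obtain
$\cE(u_\varepsilon)=\frac{K_{N,p}}\gamma+\frac{p\varepsilon^2}\gamma Q(k)
+O(\varepsilon^3)$, where
$$Q(k):=\int_{\{\omega_N>0\}}\omega_N^p
\Big[(p-1)V(s)+\frac absV'(s)\Big]\,d\mathcal H^{N-1}(\omega).$$
It suffices to find $k$ with $Q(k)<0$. From now on, $O(1)$ is uniform in $k$. We
use $sV'=2k\sin(ks)/s-2V$ and $0\le V\le4/s^2$.

If $N=1$, then $Q(k)=\frac{2a}bk\sin k+O(1)$, which takes negative values.

Let $N\ge2$ and $\theta:=(p+1)b$. Then $\theta<2$ if and only if $\gamma<2p'$.
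Up to a positive factor,
$$Q(k)=\int_0^1w\Big[(p-1)V+\frac absV'\Big]ds,\qquad
w(s):=s^{\theta-1}(1-s^{2b})^{\frac{N-3}2}.$$
For fixed $s_1\in(0,1)$, integration by parts shows that the integral over
$(0,s_1)$ equals
\begin{equation}\label{eq:nearzero}
O(1)+\int_0^{s_1}V(s)\,s^{\theta-1}(1-s^{2b})^{\frac{N-5}2}
\big[(\theta-2)(1-s^{2b})+(N-3)as^{2b}\big]\,ds.
\end{equation}
If $\theta\ge2$, this is $O(1)$. If $\theta<2$ and $s_1$ is small, it tends to
$-\infty$ as $k\to\infty$, because the bracket stays below a negative constant
and $\int_0^{s_1}Vs^{\theta-1}\,ds$ grows like $k^{2-\theta}$. The integral over
$(s_1,1)$ equals
$$O(1)+\frac{2a}bk\int_{s_1}^1\frac{w(s)}s\sin(ks)\,ds.$$
For $N\ge3$, this is $O(1)$, since $w/s$ has bounded variation on $[s_1,1]$. This
settles the case $N\ge3$, $\gamma<2p'$. For $N=2$, the function $w/s$ differs
from $[2b(1-s)]^{-1/2}$ by a function of bounded variation. The last display is
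then $c\sqrt k\sin(k-\frac\pi4)+O(1)$ with $c>0$. As \eqref{eq:nearzero} is
bounded above in all cases, $Q(k)$ takes negative values for every $\gamma$.
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

By Proposition~\ref{prop:per} and Lemma~\ref{lem:upper}, Theorem~\ref{thm:main}
follows from the next two results.

\begin{theorem}\label{thm:small}
Let $p\in[1,2]$, $N\ge3p+3$, and $u\in\cP$. If $p=1$, then
$\cE(u)\ge K_{N,1}/(\gamma+1)$. If $p>1$ and $\gamma\ge2p'$, then
$\cE(u)\ge K_{N,p}/\gamma$.
\end{theorem}

\begin{theorem}\label{thm:large}
There is an absolute constant $N_0$ such that $\cE(u)\ge\cE(\ell)$ whenever
$p\ge2$, $N\ge N_0$, $\gamma\ge N_0$, and $u\in\cP$.
\end{theorem}

They are proved in Subsections~\ref{sub:small} and~\ref{sub:large},
respectively. In Subsections~\ref{sub:bessel}--\ref{sub:small}, we fix a
nonnegative $\chi\in C^\infty_{\rm c}(0,\infty)$ with integral $1$ and set
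$$\psi(\tau):=\frac2{\pi\tau}\int_0^\infty\sin(\lambda\tau)\chi(\lambda)\,d\lambda,
\qquad \Lambda(t):=\int_0^1s^2j_N(st)\,ds.$$
Thus $\psi$ is the cosine transform of the smooth, compactly supported function
$1-\int_0^{|t|}\chi$. It is a Schwartz function, and Fourier inversion gives
\begin{equation}\label{eq:inv}
\int_0^{|t|}\chi(\lambda)\,d\lambda=\int_0^\infty\psi(\tau)(1-\cos\tau t)\,d\tau.
\end{equation}

\subsection{A Positivity Property of Bessel Integrals}\label{sub:bessel}

The aim of this subsection is the following inequality.

\begin{proposition}\label{prop:pos}
Let $p\in[1,2]$ and $N\ge3p+3$, and assume that $p=1$ or $\gamma\ge p$. Then, for
any $\rho>0$,
$$I(\rho):=\int_0^\infty r^{\gamma+\alpha+1}\psi(r^\alpha)\Lambda(\rho r)\,dr\ge0.$$
\end{proposition}

Call a function $F$ on the imaginary axis \emph{positive definite} if
$t\mapsto F(it)$ is the Fourier transform of a finite positive measure on $\R$.
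This class is closed under products and under $y\mapsto-y$. The next criterion is
known; compare \cite{kp16}.

\begin{lemma}\label{lem:gamma}
Let $F(y):=\prod_{i=1}^m\Gamma(A_i+B_iy)^{\epsilon_i}$, where $A_i,B_i>0$ and
$\epsilon_i=\pm1$. If
$$P(t):=\sum_{i=1}^m\epsilon_i\frac{e^{-A_it/B_i}}{1-e^{-t/B_i}}\ge0
\quad\text{for all }t>0,$$
then $F$ is positive definite.
\end{lemma}

\begin{proof}
The formula $(\log\Gamma)''(w)=\int_0^\infty te^{-wt}(1-e^{-t})^{-1}\,dt$ yields
$(\log F)''(y)=\int_0^\infty te^{-yt}P(t)\,dt$. Hence, for some real $c$,
$$F(y)=F(0)\exp\Big[cy+\int_0^\infty(e^{-yt}-1+yt)\frac{P(t)}t\,dt\Big],$$
which is of L\'evy--Khintchine form.
\end{proof}

We shall use the classical formula \cite[\S13.24]{w44}
\begin{equation}\label{eq:weber}
\int_0^\infty s^{2w-\nu-1}J_\nu(s)\,ds
=2^{2w-\nu-1}\frac{\Gamma(w)}{\Gamma(\nu+1-w)},
\qquad0<2\operatorname{Re}w<\nu+\tfrac12.
\end{equation}

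\begin{lemma}\label{lem:makai}
Let $b,c,d>0$ satisfy $c+d\ge\frac32$ and $d\ge c+2b-\frac12$. Then the function
$\frac{\Gamma(c+by)}{(1-y)\Gamma(d-by)}$ is positive definite.
\end{lemma}

\begin{proof}
Put $\nu:=c+d-1\ge\frac12$, $\mu:=c+2b-d\le\frac12$, $k:=\mu+\nu+1=2c+2b$, and
$g(t):=\int_0^ts^\mu J_\nu(s)\,ds$.

We first recall Makai's argument \cite{m52} that $g$ is nonnegative and bounded.
The function $Y(s):=\sqrt sJ_\nu(s)$ solves $Y''+[1-(\nu^2-\frac14)s^{-2}]Y=0$,
and the coefficient is nondecreasing. By Sturm's comparison theorem, each arch of
$|Y|$ lies below the preceding arch reflected in their common zero. Since
$s^{\mu-1/2}$ is nonincreasing, the areas of the arches of $s^\mu|J_\nu(s)|$ are
nonincreasing. The first arch is positive, and the assertion follows.

Also $g(t)=O(t^k)$ near $0$. Fubini's theorem and \eqref{eq:weber} give, for
small $\operatorname{Re}w>0$,
$$\int_0^\infty t^{2w-k-1}g(t)\,dt
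=\frac{2^{2w-\nu-1}\Gamma(w)}{(k-2w)\Gamma(\nu+1-w)}.$$
By analyticity, this holds for $0<2\operatorname{Re}w<k$. Now take $w=c+by$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Let $\delta:=(p-1)b/2\in[0,\frac12)$. Since $j_N$ is integrable on $(0,\infty)$,
so are $\Lambda$ and $I$. For imaginary $y$, we have
$$\int_0^\infty\rho^{2y}I(\rho)\,d\rho
=a\int_0^\infty t^{2y}\Lambda(t)\,dt\int_0^\infty T^{z}\psi(T)\,dT,
\qquad z:=1+2\delta-2ay.$$
By \eqref{eq:weber},
$$\int_0^\infty t^{2y}\Lambda(t)\,dt
=\frac{4^y\,\Gamma(\frac N2)\Gamma(\frac12+y)}{2(1-y)\Gamma(\frac{N-1}2-y)}.$$
Moreover,
$$\int_0^\infty T^z\psi(T)\,dT=\frac{2^z}{\sqrt\pi}
\frac{\Gamma(\frac{1+z}2)}{\Gamma(1-\frac z2)}
\int_0^\infty\lambda^{-z}\chi(\lambda)\,d\lambda.$$
Indeed, for $-1<\operatorname{Re}z<0$, this follows from
$\int_0^\infty T^{z-1}\sin T\,dT=\Gamma(z)\sin\frac{\pi z}2$, and both sides are
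analytic for $\operatorname{Re}z>-1$. Hence $\int_0^\infty\rho^{2y}I(\rho)\,d\rho$
is a positive definite function times $F_1F_2F_3$, where
\begin{gather*}
F_1(y):=\frac{\Gamma(\frac12+y)}{\Gamma(\frac12-\delta+ay)\Gamma(c+by)},\qquad
F_2(y):=\frac{\Gamma(1+\delta-ay)\Gamma(d-by)}{\Gamma(\frac{N-1}2-y)},\\
F_3(y):=\frac{\Gamma(c+by)}{(1-y)\Gamma(d-by)}.
\end{gather*}
Here we take $c:=\frac12+(p-1)(1-\frac a2)$, and $d>0$ is chosen below. It
suffices to show that each $F_i$ is positive definite. Uniqueness of Fourier
transforms and the continuity of $I$ then give $I\ge0$.

For $F_1$, the function in Lemma~\ref{lem:gamma} is
$$P_1(t)=\frac{e^{-t/2}}{1-e^{-t}}-\frac{e^{-(1/2-\delta)t/a}}{1-e^{-t/a}}
-\frac{e^{-ct/b}}{1-e^{-t/b}}.$$
With $a$ and $b$ fixed, $\delta$ and $c$ are affine in $p$, so $P_1(t)$ is
concave in $p$. At $p=1$ and $p=2$, it equals, respectively,
$$\frac1{h_1(t)}-\frac1{h_1(t/a)}-\frac1{h_1(t/b)}\quad\text{and}\quad
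e^{-t/2}\Big[\frac1{h_2(t)}-\frac1{h_2(t/a)}-\frac1{h_2(t/b)}\Big],$$
where $h_1(t):=2\sinh(t/2)$ and $h_2(t):=e^t-1$. Both are nonnegative, because
$h_i(t)/t$ is increasing and $a+b=1$. So $F_1$ is positive definite. For $F_2$
and $F_3$, we distinguish two cases.

\emph{Case 1: $\gamma<p$.} Then $p=1$, $\delta=0$, $c=\frac12$, and $b<\frac12$.
Take $d:=\frac{N-3}2\ge\frac32$. Lemma~\ref{lem:makai} applies to $F_3$, and
$F_2(y)=\int_0^1s^{-ay}(1-s)^{d-1-by}\,ds$ is positive definite.

\emph{Case 2: $\gamma\ge p$.} Then $b\ge\frac12$. Take $d:=c+2b-\frac12$, so that
Lemma~\ref{lem:makai} again applies to $F_3$. Put
$$\kappa:=\frac db\ge2,\qquad
\varepsilon:=(p-1)\Big(\frac12-\frac a{2b}\Big)\in\Big[0,\frac12\Big],\qquad
\vartheta:=(\delta-\kappa a)_+.$$
One checks that $\kappa+\varepsilon=\frac{3p+1}2\le\frac{N-2}2$. The function in
Lemma~\ref{lem:gamma} for $F_2(-y)$ is
$$P_2(t)=\frac{e^{-\delta t/a}}{e^{t/a}-1}+\frac{e^{-\kappa t}}{1-e^{-t/b}}
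-\frac{e^{-(N-2)t/2}}{2\sinh(t/2)}.$$
We use $(1-e^{-s})^{-1}\ge\frac1s+\frac12$, equivalently
$(e^s-1)^{-1}\ge\frac1s-\frac12$, and $2\sinh(t/2)\ge t$. First,
$$e^{\kappa t}P_2(t)\ge\frac{e^{-\vartheta t/a}}{e^{t/a}-1}+\frac bt+\frac12
-\frac{e^{-\varepsilon t}}t.$$
If $t\ge2a$, this is nonnegative, since $\frac bt+\frac12\ge\frac1t$. If $t<2a$,
the first term is at least
$(1-\frac{\vartheta t}a)(\frac at-\frac12)\ge\frac at-\frac12-\vartheta$. Hence
$$e^{\kappa t}P_2(t)\ge\frac{1-e^{-\varepsilon t}}t-\vartheta
\ge\varepsilon-\varepsilon^2a-\vartheta.$$
As $\varepsilon\ge\delta-a$, we have
$\varepsilon-\varepsilon^2a\ge(\delta-2a)_+\ge\vartheta$. Thus $P_2\ge0$, and the
proof is complete.
\end{proof}

\subsection{Comparison of Spheres with Segments}\label{sub:seg}

For $N\ge4$, let
$$d\sigma_*(\omega):=(N-3)\frac{\omega_N^2}{|\omega'|^2}\,d\sigma(\omega).$$
This is a probability measure under which $\omega_N^2$ has the beta law with
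parameters $\frac32$ and $\frac{N-3}2$. Let $\widetilde\sigma$ be the law of
$t\omega$, where $\omega$ has law $\sigma_*$ and $t$ is independent and uniform
on $(0,1)$.

\begin{lemma}\label{lem:id}
For any $\xi\in\R^N$,
$$\Delta(\xi):=\widehat{\widetilde\sigma}(\xi)-\widehat\sigma(\xi)
=\frac{|\xi'|^2}2\int_0^1v^{\frac{N-3}2}
\Lambda\Big(\sqrt{\xi_N^2+v|\xi'|^2}\Big)\,dv.$$
In particular, $z_N$ has the same law under $\sigma$ and $\widetilde\sigma$.
\end{lemma}

\begin{proof}
We have $\widehat\sigma(\xi)=\sum_{k,l\ge0}T_{k,l}$, where
$$T_{k,l}:=\frac{(-1/4)^{k+l}\,\xi_N^{2k}|\xi'|^{2l}}{k!\,l!\,(N/2)_{k+l}}.$$
Passing from $\sigma$ to $\sigma_*$ multiplies the mean of
$\omega_N^{2k}(\xi'\cdot\omega')^{2l}$ by
$\frac{(3/2)_k}{(1/2)_k}\frac{((N-3)/2)_l}{((N-1)/2)_l}$. Passing to
$\widetilde\sigma$ therefore multiplies $T_{k,l}$ by
$$\frac{(2k+1)(N-3)}{(2k+2l+1)(N-3+2l)}
=1-\frac{2l(N-2+2k+2l)}{(2k+2l+1)(N-3+2l)}.$$
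After shifting the index $l$, we get
$$\Delta(\xi)=|\xi'|^2\sum_{k,l\ge0}\frac{T_{k,l}}{(2k+2l+3)(N-1+2l)}.$$
Termwise integration of the asserted formula gives the same series.
\end{proof}

For $\nu\in\{\sigma,\widetilde\sigma\}$, $\lambda>0$, and $u\in\cP$, define
$$\cE^\nu_\lambda(u):=|\Sp^{N-1}|\int_0^\infty r^{\gamma-1}
\int\Pb\big(|D_{rz}u|\ge\lambda r^\alpha\big)\,d\nu(z)\,dr.$$
Then $\cE=\cE^\sigma_1$, and Lemma~\ref{lem:id} gives
$\cE_\lambda^{\widetilde\sigma}(\ell)=\cE^\sigma_\lambda(\ell)
=K_{N,p}/(\gamma\lambda^p)$.

\begin{proposition}\label{prop:comp}
Under the assumptions of Proposition~\ref{prop:pos}, for any $u\in\cP$,
$$\int_0^\infty\cE^\sigma_\lambda(u)\chi(\lambda)\,d\lambda
\ge\int_0^\infty\cE^{\widetilde\sigma}_\lambda(u)\chi(\lambda)\,d\lambda.$$
\end{proposition}

\begin{proof}
By \eqref{eq:inv} and \eqref{eq:spec}, the difference of the two sides, divided
by $|\Sp^{N-1}|$, is
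$$\int_0^\infty r^{\gamma-1}\int_0^\infty\psi(\tau)
\int\Delta\big(r(\xi+\tau r^{-\alpha}e_N)\big)\,d\mu_{\tau r^{-\alpha}}(\xi)
\,d\tau\,dr.$$
Since $|\Delta|\le2$ and $\Delta$ vanishes on the vertical axis, \eqref{eq:spec}
bounds the inner integral of $|\Delta|$ by
$2\min\{1,\tau^2r^{-2\alpha}\|\phi\|^2_\infty\}$. As $p\le2$ implies
$\gamma<2\alpha$, the triple integral converges absolutely. Replacing $\tau$ by
$\tau r^\alpha$, we rewrite it as
$$\int_0^\infty\int\Big[\int_0^\infty r^{\gamma+\alpha-1}\psi(\tau r^\alpha)
\Delta\big(r(\xi+\tau e_N)\big)\,dr\Big]\,d\mu_\tau(\xi)\,d\tau.$$
By Lemma~\ref{lem:id}, the bracket equals
$$\frac{|\xi'|^2}2\tau^{-a(\gamma+\alpha+2)}\int_0^1v^{\frac{N-3}2}
I\Big(\tau^{-a}\sqrt{(\xi_N+\tau)^2+v|\xi'|^2}\Big)\,dv,$$
which is nonnegative by Proposition~\ref{prop:pos}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sub:small}

It remains to estimate the energy along one direction. For $u\in\cP$,
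$\omega\in\Sp^{N-1}$, and $\lambda>0$, let
$$n(r):=\frac1r\int_0^r\Pb\big(|D_{s\omega}u|\ge\lambda r^\alpha\big)\,ds,\qquad
S_\lambda(u;\omega):=\int_0^\infty r^{\gamma-1}n(r)\,dr.$$
Then $\cE^{\widetilde\sigma}_\lambda(u)
=|\Sp^{N-1}|\int S_\lambda(u;\omega)\,d\sigma_*(\omega)$.

\begin{lemma}\label{lem:line}
The following statements hold.
\begin{enumerate}[{\rm(i)}]
\item If $p=1$, then $S_\lambda(u;\omega)\ge\frac{|\omega_N|}{2\lambda(\gamma+1)}$.
\item If $p>1$ and $\gamma\ge2p'$, then
$S_\lambda(u;\omega)\ge S_\lambda(\ell;\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f_T(s):=\Ex\min\{|D_{s\omega}u|,T\}$ and
$\Psi(r,T):=2r^{-2}\int_0^rf_T(s)\,ds$. The function $f_T$ is continuous and
subadditive. Integrating $f_T(r)\le f_T(s)+f_T(r-s)$ over $s\in(0,r)$ gives
$rf_T(r)\le2\int_0^rf_T$. This says that $\Psi$ is nonincreasing in $r$. Hence,
for $\kappa>1$ and $r_2=\kappa r_1$,
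\begin{align*}
\Psi(r_2,\lambda r_2^\alpha)-\Psi(r_1,\lambda r_1^\alpha)
&\le\Psi(r_1,\lambda r_2^\alpha)-\Psi(r_1,\lambda r_1^\alpha)\\
&=\frac{2\lambda\alpha}{r_1^2}\int_{r_1}^{r_2}r^\gamma\int_0^{r_1}
\Pb\big(|D_{s\omega}u|\ge\lambda r^\alpha\big)\,ds\,dr\\
&\le2\kappa^2\lambda\alpha\int_{r_1}^{r_2}r^{\gamma-1}n(r)\,dr.
\end{align*}
As $r\to0$, we have $\Psi(r,\lambda r^\alpha)\le2\lambda r^\gamma\to0$. For large
$r$, the truncation is inactive for all $s\le r$. Then
$f_{\lambda r^\alpha}(s)\ge|\Ex D_{s\omega}u|=s|\omega_N|$, and so
$\Psi(r,\lambda r^\alpha)\ge|\omega_N|$. Summing over $r_1=\kappa^j$,
$j\in\mathbb Z$, and letting $\kappa\to1$ proves (i).

For (ii), Fubini's theorem gives
$$S_\lambda(u;\omega)=\frac1{\gamma-1}\int_0^\infty
\Ex\Big[\big(|D_{s\omega}u|/\lambda\big)^{(\gamma-1)/\alpha}-s^{\gamma-1}\Big]_+ds.$$
The assumption $\gamma\ge2p'$ is equivalent to $(\gamma-1)/\alpha\ge1$, so the
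integrand is convex in $D_{s\omega}u$. Since $\Ex D_{s\omega}u=s\omega_N$,
Jensen's inequality proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $p>1$, then $\gamma\ge2p'\ge p$, so Proposition~\ref{prop:comp} applies in both
cases. Choose $\chi$ supported in $(1,1+\varepsilon)$. Then
$$\cE(u)\ge\int\cE^\sigma_\lambda(u)\chi(\lambda)\,d\lambda
\ge\int\cE^{\widetilde\sigma}_\lambda(u)\chi(\lambda)\,d\lambda.$$
By Lemma~\ref{lem:id},
$\frac12\int|\omega_N|\,d\sigma_*=\int|z_N|\,d\widetilde\sigma
=K_{N,1}/|\Sp^{N-1}|$. Lemma~\ref{lem:line} thus gives
$\cE^{\widetilde\sigma}_\lambda(u)\ge K_{N,1}/[\lambda(\gamma+1)]$ if $p=1$, and
$\cE^{\widetilde\sigma}_\lambda(u)\ge K_{N,p}/(\gamma\lambda^p)$ if $p>1$. Letting
$\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Increments Between Two Horizontal Hyperplanes}\label{sub:planes}

Let $n:=N-1\ge18$ and $u=\ell+\phi\in\cP$, and fix $s,\kappa,R_0>0$. For $R>0$,
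we write $\Pb_R$ and $\Ex_R$ for the probability and the mean of
$$X:=\kappa^{-1}D_{(R\theta,s)}\phi(x),$$
where $x$ is uniform in a period cube and $\theta$ is uniform on $\Sp^{n-1}$. Then
$\Ex_RX=0$ and, by \eqref{eq:spec},
\begin{equation}\label{eq:char}
\Ex_Re^{i\tau X}=\int e^{is\xi_N}j_n(R|\xi'|)\,d\mu_{\tau/\kappa}(\xi).
\end{equation}

\begin{lemma}\label{lem:radii}
For any $t>0$ and $\tau\in\R$, the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item If $R\le R_0$, then $\Pb_R(|X|\ge t)\le3\,\Pb_{R_0}(|X|\ge t/3)$.
\item If $R\ge R_0$, then
$\Pb_{R_0}(X\ge t)\le\frac12\Pb_{R_0}(X\le-3t/4)+6\,\Pb_R(X>t/8)$.
\item $\int[1-j_n(R_0|\xi'|)]\,d\mu_{\tau/\kappa}(\xi)\le4\,\Ex_{R_0}(1-\cos\tau X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, we apply a uniformly random horizontal rotation and a uniformly
random translation to a fixed configuration.

For (i), write $(R\theta,s)=(R_0\theta_1,s)-(R_0\theta_2,s)+(R_0\theta_3,s)$ with
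unit vectors $\theta_i$, and use the triangle inequality. For (iii), write
$(R_0\theta,0)=(R_0\theta_1,s)-(R_0\theta_2,s)$, and use \eqref{eq:spec} together
with $1-\cos(A+B)\le2(1-\cos A)+2(1-\cos B)$.

For (ii), let $2\varrho^2=R^2-R_0^2$, $x_i:=\varrho e_i$, and
$y_i:=x_i+R_0e_4+se_N$ for $i\in\{1,2,3\}$. After the random motion,
$X_{ij}:=[\phi(y_j)-\phi(x_i)]/\kappa$ has the law of $X$ under $\Pb_{R_0}$ if
$i=j$, and under $\Pb_R$ otherwise. Observe that $X_{ii}+X_{jj}=X_{ij}+X_{ji}$.
If $X_{ij}\le t/8$ for all $i\ne j$ and one diagonal entry is at least $t$, then
the other two are at most $-3t/4$. Hence
$$2\sum_i\mathbf 1_{\{X_{ii}\ge t\}}\le\sum_i\mathbf 1_{\{X_{ii}\le-3t/4\}}
+6\sum_{i\ne j}\mathbf 1_{\{X_{ij}>t/8\}}.$$
Taking means proves (ii).
\end{proof}

\begin{lemma}\label{lem:jn}
There is an absolute constant $C$ such that, for $n\ge18$, $\rho>0$, and
$k\in\{1,2,3\}$,
$$\big|(\rho\partial_\rho)^kj_n(\rho)\big|\le C\min\{\rho^2/n,1\}
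\le C^2[1-j_n(\rho)].$$
\end{lemma}

\begin{proof}
We have $j_n(\rho)=\int\cos(\rho y/\sqrt n)f_n(y)\,dy$ with the probability
density $f_n(y)=c_n(1-y^2/n)_+^{(n-3)/2}$, where $c_n$ lies between two absolute
positive constants. As $f_n$ is bounded below on $[-1,1]$, the second inequality
follows. Let $\mathcal Lf:=-(yf)'$. Integration by parts gives
$$(\rho\partial_\rho)^kj_n(\rho)
=\int[\cos(\rho y/\sqrt n)-1]\,\mathcal L^kf_n(y)\,dy,$$
because $\int\mathcal L^kf_n=0$. Since
$|\mathcal L^kf_n(y)|\le C(1+y^2)^3e^{-y^2/4}$, the first inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}\label{sub:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $M:=\min\{N-3,\frac\gamma2-2\}$. We choose a large absolute constant $L$
below and then take $M$ large in terms of $L$; in particular, $M\ge L+20$. By
evenness in $z$,
$$\cE(u)-\cE(\ell)\ge2\int_0^1\int_{\R^n}\Big[\Pb(s+D_z\phi\ge|z|^\alpha)
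-\mathbf 1_{\{s\ge|z|^\alpha\}}\Big]|z|^{\gamma-N}\,dz'\,ds,\qquad z=(z',s).$$
We prove that the inner integral is nonnegative for each fixed $s\in(0,1)$.

\emph{Step 1: Change of variables.}
Put $R:=|z'|$, $v:=\log R$, $Y:=R^2/|z|^2$, and $T:=|z|^\alpha$. Then
$|z|^{\gamma-N}R^{N-2}\,dR=W\,dT$ with $W:=a|z|^{\gamma-N+2-\alpha}R^{N-3}$. We
have $\partial_vY=2Y(1-Y)$ and
\begin{align*}
A&:=\partial_v\log W=(N-3)(1-Y)+(\gamma-\alpha-1)Y,\\
B&:=\partial_v\log\partial_vT=2(1-Y)+\alpha Y.
\end{align*}
Since $p\ge2$, we have $\gamma-\alpha-1\ge\max\{\frac\gamma2-2,\alpha-3\}$. Hence
$A\ge M$ and $B\le A+3$. As $A$ and $B$ are positive affine functions of
$Y\in[0,1]$, we also have, with absolute constants $C_k$,
\begin{equation}\label{eq:slow}
-2Y\le\partial_v\log A\le2(1-Y),\qquad|\partial_v^kA|\le C_kA,\qquad
|\partial_v^kB|\le C_kB.
\end{equation}
Let $R_0$ be the radius at which $T=s$. Define
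$$q:=\log\frac W{W(R_0)}\in\R,\qquad\kappa:=\frac{dT}{dq}\Big|_{q=0},\qquad
t:=\frac{T-s}\kappa.$$
Then $t(0)=0$, $t'(0)=1$, and
\begin{equation}\label{eq:ode}
\frac{dv}{dq}=\frac1A\le\frac1M,\qquad
\frac d{dq}\log t'(q)=\frac{B-\partial_v\log A}A\in[0,2].
\end{equation}
It follows that $q\le t(q)\le(e^{2q}-1)/2$ for all $q$, and $t'(q)\le1$ for
$q\le0$. We now regard $q$ and $R$ as functions of $t$. Set $w(t):=e^{q(t)}$ on
the range of $t$, and $w(t):=0$ below it. Then
\begin{equation}\label{eq:w}
w(t)\le e^t\ \text{ for }t\le0,\qquad w(t)\ge\sqrt{1+2t}\ \text{ for }t\ge0.
\end{equation}
With $X$ as in Subsection~\ref{sub:planes}, let
$$m(R,t):=\tfrac12\Ex_R\operatorname{sgn}(X-t)+\tfrac12\operatorname{sgn}t.$$
For $t\ne0$, we have $m(R,t)\le\Pb_R(X\ge t)-\mathbf 1_{\{t\le0\}}$. So it
suffices to prove that
$$\mathcal D:=\int w(t)\,m(R(t),t)\,dt\ge0.$$

Fix $\vartheta\in C^\infty_{\rm c}(-L-1,L+1)$, depending only on $L$, such that
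$0\le\vartheta(q)\le\min\{e^q,e^2\}$, $\vartheta(q)=e^q$ on $[-L,1]$, and
$\vartheta\ge e$ on $[1,L]$. Put $\zeta(t):=\vartheta(q(t))$, extended by zero.
Then $\mathcal D=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&:=\int\zeta(t)\,m(R_0,t)\,dt,&
I_2&:=\int_0^\infty(w-\zeta)(t)\,m(R(t),t)\,dt,\\
I_3&:=\int_{-\infty}^0(w-\zeta)(t)\,m(R(t),t)\,dt,&
I_4&:=\int\zeta(t)\,[m(R(t),t)-m(R_0,t)]\,dt.
\end{align*}
We measure all four terms against
$$H:=\int_0^\infty\min\{t,1\}\,\Pb_{R_0}(|X|>t)\,dt
\ge\tfrac12\Ex_{R_0}\min\{X^2,|X|\}.$$

\emph{Step 2: $I_1+I_2\ge H/10$ if $L$ is large.}
Since $\int_\R m(R_0,t)\,dt=\Ex_{R_0}X=0$, we may replace $\zeta$ by $\zeta-1$ in
$I_1$. For $0<t\le L$, we have $q(t)\le L$, and \eqref{eq:w} gives
$\zeta(t)-1\ge\frac12\min\{t,1\}$. Using \eqref{eq:w} also for $t<0$, we find that
\begin{align*}
I_1\ge{}&\int_0^\infty(1-e^{-t})\Pb_{R_0}(X<-t)\,dt\\
&+\frac12\int_0^L\min\{t,1\}\Pb_{R_0}(X>t)\,dt-\int_L^\infty\Pb_{R_0}(X>t)\,dt.
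\end{align*}
Lemma~\ref{lem:radii}(ii) with $R=R(t/8)$ yields
$$\frac{11}{10}\int_L^\infty\Pb_{R_0}(X>t)\,dt
\le\frac{11}{15}\int_{3L/4}^\infty\Pb_{R_0}(X<-t)\,dt
+53\int_{L/8}^\infty\Pb_{R(t)}(X>t)\,dt.$$
Take $L$ so large that $\sqrt{1+L/4}-e^2\ge53$. By \eqref{eq:w}, the last term is
then at most $I_2$. Moreover, $1-e^{-t}-\frac{11}{15}\ge\frac1{10}$ for
$t\ge3L/4$, and $1-e^{-t}\ge\frac12\min\{t,1\}$ for all $t>0$. This proves the
claim.

\emph{Step 3: $|I_3|\le864e^{-L}H$.}
The integrand of $I_3$ vanishes unless $q\le-L$. In that region $t\le-\frac14$
and $R(t)\le R_0$. By Lemma~\ref{lem:radii}(i),
$$|m(R(t),t)|\le3\,\Pb_{R_0}(|X|\ge\tfrac1{12})\le864H.$$
Also $\int_{-\infty}^0(w-\zeta)\,dt\le\int_{-\infty}^{-L}e^q\,dq=e^{-L}$. The
claim follows. We now fix $L$ as in Step 2 with $864e^{-L}\le\frac1{20}$.

\emph{Step 4: $|I_4|\le C_LH/M$, where $C_L$ depends only on $L$.}
Consider
$$\mathcal B(\xi',\tau):=\int\zeta(t)e^{-i\tau t}
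\big[j_n(R(t)|\xi'|)-j_n(R_0|\xi'|)\big]\,dt.$$
By \eqref{eq:slow} and \eqref{eq:ode}, the support of $\zeta$ has length at most
$C_L$. On it, the $t$-derivatives of orders $0,\dots,3$ of $\zeta$ are bounded by
$C_L$, those of $\log(R(t)/R_0)$ are bounded by $C_L/M$, and
$|\log(R(t)/R_0)|\le1$. Lemma~\ref{lem:jn} and three integrations by parts give
$$|\mathcal B(\xi',\tau)|\le\frac{C_L}M(1+|\tau|)^{-3}\big[1-j_n(R_0|\xi'|)\big].$$
Next, we have, with bounded convergence,
$$\frac12\operatorname{sgn}(X-t)=\lim_{K\to\infty}\frac1{2\pi i}
\int_{1/K<|\tau|<K}e^{i\tau(X-t)}\,\frac{d\tau}\tau.$$
Combining this with \eqref{eq:char} and Lemma~\ref{lem:radii}(iii), we obtain
$$|I_4|\le\frac1{2\pi}\int_\R\int|\mathcal B(\xi',\tau)|\,d\mu_{\tau/\kappa}(\xi)
\,\frac{d\tau}{|\tau|}
\le\frac{C_L}M\int_\R\frac{\Ex_{R_0}(1-\cos\tau X)}{|\tau|(1+|\tau|)^3}\,d\tau.$$
Since $1-\cos\tau X\le\max\{|\tau|,\tau^2\}\min\{X^2,|X|\}$, the claim follows.

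Steps 2--4 give $\mathcal D\ge(\frac1{20}-\frac{C_L}M)H$. This is nonnegative as
soon as $M\ge20C_L$, that is, once $N$ and $\gamma$ exceed an absolute constant.
The proof of Theorem~\ref{thm:large}, and hence of Theorem~\ref{thm:main}, is
complete.
\end{proof}

\end{document}
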